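\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the recurrence for the distance\\ between cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rukhovich found a recurrence for the distribution, under Thurston's volume, of the distance
between two singular points of a flat cone sphere. We give a shorter proof, which reads the
recurrence off a K\"ahler potential and the linearity of a determinant in its first row.
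The cone angles at the two points are allowed to exceed $2\pi$.
\end{abstract}

\section{Introduction}

A \emph{flat cone sphere} is an oriented sphere glued from finitely many Euclidean triangles.
The \emph{angle defect} of a point is $2\pi$ minus the total angle around it. We consider spheres
with two distinguished singular points $X_1,X_2$ of total angles $\varphi=(\varphi_1,\varphi_2)$
and $n$ further singular points $Y_1,\dots,Y_n$ of defects $\alpha=(\alpha_1,\dots,\alpha_n)$, where
\[
\varphi_i>0,\qquad 0<\alpha_j<2\pi,\qquad
\varphi_1+\varphi_2=\Sigma\alpha:=\alpha_1+\dots+\alpha_n .
\]
We take $\varphi_i\notin2\pi\mathbb Z$, so that the number
\[
q=q(\varphi)=\cot\frac{\varphi_1}{2}+\cot\frac{\varphi_2}{2}
\]
is defined. Let $\M=\M_{\varphi,\alpha}$ be the space of these spheres up to similarities that
preserve the orientation and the labels.

For positive defects, Thurston~\cite{Th} gave $\M$ a complex hyperbolic metric of finite volume,
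recovering the structures of Deligne and Mostow~\cite{DM}, and McMullen~\cite{Mc} computed this
volume. Veech~\cite{Ve} allowed negative defects; the metric may then be indefinite, but it still
has a volume form. Lengths on a random sphere were studied later. Fu~\cite{Fu} treats the average
number of saddle connections of bounded length. Rukhovich~\cite{Ru} determined the distribution of
the distance between $X_1$ and $X_2$, and his theorem is our subject.

The theorem is stated for the \emph{area function}
\[
\ba=\frac{\text{area}}{\operatorname{dist}(X_1,X_2)^2}\colon\ \M\to(0,\infty).
\]
Let $\Vol$ be the volume form, normalized as in Section~\ref{sec:coord}, and let
$f(a)=f(\varphi,\alpha,a)$ be the density of $\ba_*\Vol$. On spheres of unit area the distance $l$
then has density $2l^{-3}f(l^{-2})$. A \emph{shuffle} of $\alpha$ is an ordered pair
$(\wh\alpha,\wt\alpha)$ of sublists given by complementary nonempty sets of indices; their lengths
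are denoted by $\wh n,\wt n$. For a shuffle and a number $\beta$ put
\[
\wh\varphi=(\beta,\ \Sigma\wh\alpha-\beta),\qquad
\wt\varphi=(\varphi_1-\beta,\ \Sigma\wt\alpha-\varphi_1+\beta),\qquad
r=q(\wh\varphi)+q(\wt\varphi).
\]
These four angles are positive exactly when $\beta$ lies in the interval
\[
I=\bigl(\max(0,\varphi_1-\Sigma\wt\alpha),\ \min(\Sigma\wh\alpha,\varphi_1)\bigr).
\]

\begin{theorem}[Rukhovich]\label{thm}
The upper end of the support of $f$ is $1/q$ if $\varphi_1+\varphi_2<2\pi$ and $+\infty$ otherwise.
For $n=1$ we have $f(a)=\delta(a-1/q)$. For $n\ge2$ the density $f$ is an integrable function, and
\begin{multline}\label{eq:main}
(1-qa)f'(a)+\Bigl(\frac na-2q\Bigr)f(a)\\
=\sum_{(\wh\alpha,\wt\alpha)}\int_I d\beta\int_0^a dx\
\frac{x^{\wh n}(a-x)^{\wt n}}{a^n}\ r\,
f(\wh\varphi,\wh\alpha,x)\,f(\wt\varphi,\wt\alpha,a-x).
\end{multline}
\end{theorem}

As the starting values are delta functions, \eqref{eq:main} is an equality of distributions on
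$(0,\infty)$. It holds classically on any interval where $qa\ne1$ and the right side is continuous.

\begin{rem}\label{rem}
We have corrected the misprints in \cite[Theorem~1]{Ru}. There the left side reads
$(2q-n/a)f'+(1-qa)f$, which fails for the example computed in that paper (see
Section~\ref{sec:ex}), and $\min$ and $\max$ are interchanged in $I$. Also, the volume form
displayed in \cite[\S2]{Ru} is $4^{1-n}\Vol$. With that normalization the right side
of~\eqref{eq:main} needs a factor $1/4$.
\end{rem}

Three ideas below come from \cite{Ru}: splitting a sphere along two shortest geodesics, applying
Stokes' formula to $\M$ cut along the locus $\Omega$ of such spheres, and a surgery near a
geodesic, which we use once and only to first order. The proof in \cite{Ru} computes the matrix of
the area form and its determinant, turns the surgery into a vector field, and finds the divergence
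of this field and its flux through $\Omega$ by trigonometry in adapted coordinates. We need none of
these calculations. The reason is that $-\log\ba$ is a K\"ahler potential outside $\Omega$, and the
resulting primitive of the K\"ahler form jumps across $\Omega$ by $-2\,d\beta$.

We also do without Thurston's theorem on the metric completion of $\M$, which is invoked in
\cite{Ru} to justify Stokes' formula and requires $\varphi_1,\varphi_2<2\pi$. Instead we divide
$\M$ according to Delaunay triangulations, as in \cite{MS,Th,Sa}; the semialgebraic nature of this
division is also used by Fu~\cite{Fu}.

\section{Edge coordinates}\label{sec:coord}

This section recalls standard material. Triangulations are geodesic, have the vertices
$X_1,X_2,Y_1,\dots,Y_n$, and may contain loops and multiple edges.

Place each triangle of a triangulation $\tau$ in $\CC$, preserving orientation. Its sides become
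complex numbers with sum zero, and the two numbers belonging to an edge $e$ differ by a factor of
modulus one. We write $u_e$ for either of them. Freezing these factors gives a linear system for
the $u_e$, with solution space $V$. Up to rotations of the triangles, the system depends only on
the cone angles and the combinatorics of $\tau$. Let $U_\tau\subset\mathbb P(V)$ be the open set
where all triangles are nondegenerate and positively oriented and the total angles are as
prescribed. We use the following facts.

\begin{itemize}
\item Simple straight segments between vertices, with disjoint interiors, are edges of some
triangulation. The space $V$ has dimension $n$, and the maps $U_\tau\to\M$ give local charts whose
transitions are induced by linear maps \cite{Th,Ng}. This remains true when
$\varphi_i\in2\pi\mathbb Z$.
\item The area $A$ is a nondegenerate Hermitian form on $V$ \cite{Ve}, of signature $(1,n-1)$ if
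$\varphi_1,\varphi_2<2\pi$ \cite{Th}. The space $\M$ is connected \cite{Tr}.
\end{itemize}

Let $d^c=i(\bar\partial-\partial)$, so that $d^c\log|z|=d\arg z$, and write
$\eta^{[k]}=\eta^k/k!$ for a $2$-form $\eta$. The K\"ahler form and the volume form of $\M$ are
\[
\omega=-dd^c\log A,\qquad \Vol=\omega^{[n-1]}.
\]
We integrate with the complex orientation. If $\varphi_1,\varphi_2<2\pi$, then $\omega$ is positive
and gives Thurston's metric with holomorphic curvature $-1$. In general $\Vol$ vanishes nowhere and
has constant sign. We keep this sign in $f$, as does the formula for the volume form in \cite{Ru}.

Let $H$ be any Hermitian matrix of size $k+1$, and let $K$ be obtained by deleting its first row
and column. Let $P(w)$ be the value of the Hermitian form $H$ at $(1,w)$, and let $d\lambda$ be the
Euclidean volume form of $\CC^k$. Where $P>0$,
\begin{equation}\label{eq:det}
(-dd^c\log P)^{[k]}=(-4)^k\,\frac{\det H}{P^{k+1}}\,d\lambda,\qquad
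(-dd^cP)^{[k]}=(-4)^k\det K\,d\lambda .
\end{equation}
The second formula is immediate. The first is the Schur complement formula at $w=0$, and a
translation of $w$ does not change $\det H$.

\section{Widening of a geodesic}

A \emph{shortest geodesic} will mean a shortest path from $X_1$ to $X_2$. It avoids the points
$Y_j$, whose total angles are less than $2\pi$. Hence it is a straight segment, and two different
shortest geodesics meet only at their ends.

Take a triangulation containing a shortest geodesic $\gamma$, and let $z$ be the vector of
$\gamma$. Choose linear coordinates $u=(z,w)$ on $V$, write $A=u^*Hu$, and let $K$ be the block of
$H$ belonging to $w$.

\begin{lemma}\label{lem:minor}
$\det K=q\det H$.
\end{lemma}

\begin{proof}
We run the truncation of \cite[\S3]{Ru} backwards. Assume $z>0$ and cut the sphere along $\gamma$.
This gives a disk with two sides and two corners, of angles $\varphi_1$ and $\varphi_2$. Let $b_i$
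be the unit vector along the inner bisector at $X_i$, carried to all triangles at this corner by
parallel transport inside the corner. In every triangle, move each vertex lying at $X_i$ by
$-t\,b_i/\sin\frac{\varphi_i}2$ and keep the other vertices fixed.

The triangles still fit along the inner edges of the disk. If one side of the disk is drawn as
$[0,z]$ with the disk above it, the velocities of its ends are $-\cot\frac{\varphi_1}2-i$ and
$\cot\frac{\varphi_2}2-i$. The other side is the mirror image. So both sides keep their direction,
move outwards with unit speed, and have length $z+qt$. The deformation is therefore
$u\mapsto u+tv$ for some $v\in V$ with $z(v)=q$. The bisectors make fixed angles with $\gamma$, so
the same $v$ serves for all nearby $u$ with $z(u)>0$.

In the first variation of area the inner edges cancel and each side contributes $z$. Thus
$\Re(v^*Hu)=z(u)$ for these $u$, and by linearity whenever $z(u)$ is real. The complex linear
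function $v^*H$ has zero real part on $\ker z$, so it vanishes there. Hence
$v^*H=(c,0,\dots,0)$ with $\Re c=1$. Multiplying by the first column of the adjugate of $H$ gives
$q\det H=c\det K$. Now take real parts.
\end{proof}

\section{Splitting along shortest geodesics}\label{sec:split}

Let $\Omega\subset\M$ be the set of spheres with more than one shortest geodesic. We describe it by
the construction of \cite[\S4]{Ru}.

Let $\gamma_1,\dots,\gamma_k$ be shortest geodesics of a sphere $m$, in counterclockwise order at
$X_1$. They cut $m$ into $k$ disks. By Gauss--Bonnet, the two corner angles of a disk add up to the
total defect inside it, so the $j$th disk contains $n_j\ge1$ singular points. Sewing its two sides
together gives a sphere $m_j$. The distance from $X_1$ in $m$ descends to a $1$-Lipschitz function
on $m_j$, so the seam is a shortest geodesic.

Conversely, slit spheres $m_1,\dots,m_k$ along shortest geodesics of equal length and glue them
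cyclically. Their distance functions from $X_1$ combine into a $1$-Lipschitz function, so the
$k$ seams are shortest geodesics. In both directions, any further shortest geodesic runs inside
one disk and survives the operation. Thus spheres with exactly $k$ cyclically numbered shortest
geodesics correspond bijectively to $k$-tuples of spheres with exactly one, and
$\ba(m)=\sum\ba(m_j)$.

\begin{lemma}\label{lem:wall}
Let $\gamma_1,\dots,\gamma_k$ be all the shortest geodesics of $m$, and let $z_1,\dots,z_k$ be their
vectors in a triangulation containing them. Then $\ba=\max_jA/|z_j|^2$ near $m$. The functions
$z_j$ are linearly independent on $V$, and their common level set through $m$ is the product of the
affine charts of $m_1,\dots,m_k$ in which the seam vectors are fixed.
\end{lemma}

\begin{proof}
As $m'\to m$, shortest geodesics of $m'$ accumulate only on the $\gamma_j$, and a straight segment
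from $X_1$ to $X_2$ close to the edge $\gamma_j$ is that edge. This gives the formula for $\ba$.
Once the $z_j$ are fixed, the linear system of $m$ separates into the systems of the $m_j$ with
fixed seam vectors. The level set is thus the stated product. Its dimension is
$\sum(n_j-1)=n-k$, so the $z_j$ are independent.
\end{proof}

Consequently, outside a set of codimension two, $\Omega$ is a smooth hypersurface with local
equation $|z_1|=|z_2|$. Let $\beta$ be the counterclockwise angle from $\gamma_1$ to $\gamma_2$ at
$X_1$; locally $\beta=\arg(z_2/z_1)+\mathrm{const}$. The spheres $m_1,m_2$ determine a shuffle and
have distinguished angles $\wh\varphi,\wt\varphi$. The two geodesics can be numbered in two ways.
So, up to null sets, $\Omega$ is swept out \emph{twice} by the complex manifolds
\[
S_\beta=\M_{\wh\varphi,\wh\alpha}\times\M_{\wt\varphi,\wt\alpha},
\qquad (\wh\alpha,\wt\alpha)\text{ a shuffle},\quad\beta\in I .
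\]
We discard the finitely many $\beta$ for which one of the four angles lies in $2\pi\mathbb Z$.

\section{Proof of Theorem 1}

For $n=1$ the only sphere is the double of a triangle with base $X_1X_2$ and base angles
$\varphi_1/2$, $\varphi_2/2$. With unit base the triangle has height $1/q$, so $\ba=1/q$. The
measure $\Vol$ is the unit mass, and $f=\delta(a-1/q)$.

Let $n\ge2$. Near a point outside $\Omega$ we use the chart $z=1$, where $z$ is the vector of the
shortest geodesic. There $\ba=A(1,w)$ is a nonconstant polynomial, so $\ba_*\Vol$ is absolutely
continuous. Fix $h\in C_c^\infty(0,\infty)$ and define on $\M\setminus\Omega$
\[
\theta=-d^c\log\ba,\qquad \xi=h(\ba)\,\theta\wedge\omega^{[n-2]}.
\]
Note that $d\theta=\omega$. At a generic point of $\Omega$, let $\theta_j,\xi_j$ be the limits from
the side where $\gamma_j$ is the shorter geodesic. Orient $\Omega$ as the boundary of the first
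side. The next lemma says that the ends of $\M$ contribute nothing to Stokes' formula. Its proof
is in Section~\ref{sec:stokes}.

\begin{lemma}\label{lem:stokes}
The volume of $\M$ is finite, and
$\int_{\M\setminus\Omega}d\xi=\int_\Omega(\xi_1-\xi_2)$, both integrals being absolutely convergent.
\end{lemma}

\paragraph{The integral over $\M$.}
Raise the identity $-dd^c\ba=d(\ba\theta)=\ba\,\omega+d\ba\wedge\theta$ to the power $[n-1]$.
By \eqref{eq:det} and Lemma~\ref{lem:minor} the left side becomes $q\,\ba^n\Vol$. The right side
becomes $\ba^{n-1}\Vol+\ba^{n-2}d\ba\wedge\theta\wedge\omega^{[n-2]}$. Therefore
\begin{equation}\label{eq:grad}
d\ba\wedge\theta\wedge\omega^{[n-2]}=-\ba(1-q\ba)\Vol,
\end{equation}
and so
\begin{equation}\label{eq:left}
d\xi=\bigl((n-1)h(\ba)-\ba(1-q\ba)h'(\ba)\bigr)\Vol .
\end{equation}

\paragraph{The integral over $\Omega$.}
Since $\theta_j=-d^c\log(A/|z_j|^2)$, we have
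\[
\theta_1-\theta_2=-2\,d\arg(z_2/z_1)=-2\,d\beta .
\]
The function $\log|z_2/z_1|+i\beta$ is a holomorphic coordinate whose real part is positive on the
first side. Hence $\Omega$ is oriented by $-d\beta$ followed by the complex orientation of
$S_\beta$. The double count absorbs the factor $2$, and we get
\begin{equation}\label{eq:right}
\int_\Omega(\xi_1-\xi_2)
=\sum_{(\wh\alpha,\wt\alpha)}\int_Id\beta\int_{S_\beta}h(\ba)\,\omega^{[n-2]} .
\end{equation}

Mark the objects belonging to the two factors of $S_\beta$ with a hat and a tilde. In the product
chart of Lemma~\ref{lem:wall} we have $\omega=-dd^c\log(\wh\ba+\wt\ba)$. The polynomials $\wh\ba$,
$\wt\ba$ and $\wh\ba+\wt\ba$ have matrices
\[
\wh H=\begin{pmatrix}\wh c&\wh b^*\\ \wh b&\wh K\end{pmatrix},\qquad
\wt H=\begin{pmatrix}\wt c&\wt b^*\\ \wt b&\wt K\end{pmatrix},\qquad
H_0=\begin{pmatrix}\wh c+\wt c&\wh b^*&\wt b^*\\ \wh b&\wh K&0\\ \wt b&0&\wt K\end{pmatrix}.
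\]
Split the first row of $H_0$ as $(\wh c,\wh b^*,0)+(\wt c,0,\wt b^*)$ and apply
Lemma~\ref{lem:minor} to both factors:
\[
\det H_0=\det\wh H\det\wt K+\det\wh K\det\wt H=r\det\wh H\det\wt H .
\]
By \eqref{eq:det} this says that on $S_\beta$
\begin{equation}\label{eq:slice}
\omega^{[n-2]}=r\,\frac{\wh\ba^{\,\wh n}\,\wt\ba^{\,\wt n}}{(\wh\ba+\wt\ba)^{n-1}}\
\wh\Vol\wedge\wt\Vol .
\end{equation}

\paragraph{The recurrence.}
Let $R(a)$ be the right side of \eqref{eq:main}. Substituting \eqref{eq:left}--\eqref{eq:slice}
into Lemma~\ref{lem:stokes} gives
\[
\int_0^\infty\bigl((n-1)h-a(1-qa)h'\bigr)f\,da=\int_0^\infty h\,aR\,da .
\]
Since $h$ is arbitrary, $(n-1)f+\bigl(a(1-qa)f\bigr)'=aR$. Dividing by $a$ gives \eqref{eq:main}.

\paragraph{The support.}
The function $\ba$ is continuous and $\Vol$ has constant sign, so the upper end of the support is
$\sup\ba$. If $\varphi_1+\varphi_2<2\pi$, then $q>0$ and $\omega$ is positive. Since
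$d\ba\wedge d^c\ba\ge0$, the left side of \eqref{eq:grad} is then nonpositive, and $\ba\le1/q$.

For the lower bound put $\nu_i=\varphi_i/2\pi-1$. For $T>1$ the metric
\[
|x|^{\nu_1}|x-1|^{\nu_2}\prod_{j=1}^n\Bigl|1-\frac{x}{jT}\Bigr|^{-\alpha_j/2\pi}|dx|
\]
on the Riemann sphere is a point of $\M$ with $X_1=0$ and $X_2=1$. As $T\to\infty$, the length of
$[0,1]$ tends to its finite length $L$ in the metric $|x|^{\nu_1}|x-1|^{\nu_2}|dx|$. By Fatou's
lemma,
\[
\sup\ba\ge L^{-2}\int_\CC|x|^{2\nu_1}|x-1|^{2\nu_2}\,d\lambda .
\]
If $\varphi_1+\varphi_2\ge2\pi$, the integral diverges. Otherwise the limit metric is the doubled
triangle of the case $n=1$, and the right side equals $1/q$. \qed

\section{Stokes' formula on the moduli space}\label{sec:stokes}

Every flat cone sphere has a unique \emph{Delaunay decomposition} into convex polygons with
vertices at the singular points. Each polygon is inscribed in a Euclidean disk whose interior is
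immersed isometrically in the sphere and misses the singular points. For an edge $e$ of a
triangulation, let $\psi_e,\psi'_e$ be the two opposite angles and put
$c_e=\cot\psi_e+\cot\psi_e'$. The triangulation refines the Delaunay decomposition if and only if
$\psi_e+\psi_e'\le\pi$, that is $c_e\ge0$, for all $e$. The added diagonals are then the edges with
$c_e=0$. See \cite[\S2]{BS}.

We also use two general facts on semialgebraic sets. Stokes' formula holds on an open
semialgebraic subset of $\mathbb R^N$ for smooth forms with compact support in $\mathbb R^N$
\cite{Pa}. The fibres of a semialgebraic map have a bounded number of connected components
\cite[\S9.3]{BCR}.

\begin{proof}[Proof of Lemma~\ref{lem:stokes}]
\emph{Step 1: finitely many cells.}
For each combinatorial type of Delaunay decomposition fix a triangulation $\tau$ refining it.
A shortest geodesic $\gamma$ crosses each edge of $\tau$ at most twice. Indeed, the edge is a chord
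of an immersed disk as above. The preimage of $\gamma$ in the open disk consists of disjoint
chords, and each one that crosses the edge meets one of the two radii to its ends. These radii
map to shortest paths, because the disk misses the singular points. So neither radius meets two
chords: otherwise we could reroute $\gamma$ along it and obtain a second shortest geodesic sharing
an arc with $\gamma$.

Sort the points of $\M\setminus\Omega$ by the type of the Delaunay decomposition and the route of
$\gamma$ through $\tau$. There are finitely many classes. An oriented cell decomposition of the
sphere has no nontrivial automorphism fixing three vertices, so each class is identified with a
subset of $U_\tau$. Unfolding the route expresses the vector $z$ of $\gamma$ as a linear function
on $V$. Setting $z=1$ places the class in $\CC^{n-1}$, with $\ba=A$ on it. The class is
semialgebraic: it is specified within $U_\tau$ by the signs of the $c_e$, by which of the finitely
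many routes are realized by straight segments, and by comparing their lengths. We call its
interior $C$ a \emph{cell}. The cells fill $\M$ up to a set of lower dimension.

\smallskip
\emph{Step 2: degenerations have codimension two.}
A point of $\overline C\subset\CC^{n-1}$ at which all $u_e\ne0$ lies in $U_\tau$. If not, some
triangle has angles $0,0,\pi$; choose one whose long side $e$ is longest. Since
$\psi_e+\psi'_e\le\pi$, the other angle opposite $e$ is $0$. Its triangle is then degenerate and has
a side longer than $e$, a contradiction. So $\overline C\setminus U_\tau$ lies in finitely many
complex hyperplanes.

\smallskip
\emph{Step 3: convergence.}
By Heron's formula, the derivative of the area of a triangle with respect to the square of a side
is a quarter of the cotangent of the opposite angle. Hence $dA=\frac14\sum c_e\,d|u_e|^2$, and on $C$
\[
\theta=-2\sum_ep_e\,d\arg u_e,\qquad p_e=\frac{c_e|u_e|^2}{4A}.
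\]
Here $p_e\ge0$, and $\sum p_e=1$ by Euler's identity. Also $d\arg u_e=x\,dy-y\,dx$, where
$x+iy=u_e/|u_e|$. So $\Vol$ and $\theta\wedge\omega^{[n-2]}$ are finite sums of forms
$g_0\,dg_1\wedge\dots\wedge dg_k$ in which the $g_i$ are smooth and semialgebraic on
$U_\tau\cap\CC^{n-1}$ and bounded on $\overline C\cap U_\tau$ (compare \cite{HLTV}). Such a form is
absolutely integrable on any $k$-dimensional semialgebraic submanifold of $\overline C\cap U_\tau$.
This follows from the change of variables formula, since $(g_1,\dots,g_k)$ has bounded image and
boundedly many regular points in each fibre. Thus $C$ has finite volume, and
$\int_{\partial C}\xi$ converges absolutely. So does $\int_Cd\xi$, by \eqref{eq:left}.

\smallskip
\emph{Step 4: Stokes' formula.}
On $C$ we have
\[
\xi=h(A)A^{1-n}(-d^cA)\wedge(-dd^cA)^{[n-2]}.
\]
This form is smooth on all of $\CC^{n-1}$, and its coefficients are $O(1+|w|)$ because $A$ is
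quadratic. Let $\chi$ be smooth, compactly supported and equal to $1$ on the unit ball. Apply
Stokes' formula on $C$ to $\chi(w/T)\,\xi$. The extra term $d\bigl(\chi(w/T)\bigr)\wedge\xi$ has
coefficients bounded uniformly in $T\ge1$ and vanishes for $|w|<T$. It also vanishes outside
$\{A\in\operatorname{supp}h\}$, which meets $C$ in a set of finite Lebesgue measure by Step~3 and
\eqref{eq:det}. Letting $T\to\infty$ gives $\int_Cd\xi=\int_{\partial C}\xi$.

Now sum over the cells. By Step~2, almost all of $\partial C$ lies in $U_\tau$ and maps to the
boundary of the cell in $\M$. Every boundary point in $\M$ arises in this way, because the lengths
of Delaunay edges are locally bounded on $\M$, both above and away from zero. A generic boundary
point has a cell on each side, and the two sides induce opposite orientations. Their contributions
cancel outside $\Omega$ and give $\xi_1-\xi_2$ on $\Omega$.
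\end{proof}

\section{A worked example}\label{sec:ex}

The homogeneous equation for \eqref{eq:main} has the solution $a^{-n}(1-qa)^{n-2}$, which is not
integrable at $0$. So when $\varphi_1,\varphi_2<2\pi$, the recurrence and the finiteness of the
volume determine $f$.

Take $\varphi=\alpha=(\pi,\pi)$. Then $q=0$, and each of the two shuffles has $I=(0,\pi)$ and
$q(\wh\varphi)=q(\wt\varphi)=2/\sin\beta$. Equation \eqref{eq:main} becomes
\[
(a^2f)'=2\int_0^\pi\sin\beta\ \delta(a-\sin\beta)\,d\beta .
\]
The right side is $4a/\sqrt{1-a^2}$ for $a<1$ and $0$ for $a>1$. Hence
\[
f(a)=\frac{4\bigl(1-\sqrt{1-a^2}\bigr)}{a^2}\quad(a\le1),\qquad
f(a)=\frac4{a^2}\quad(a\ge1).
\]
The total mass is $2\pi$, the area of a hyperbolic sphere with three cusps. The function $f/4$ is
the density found in \cite[\S8]{Ru}. For $a>1$ the misprinted left side quoted in
Remark~\ref{rem} equals $f-2f'/a>0$ while the right side vanishes, so the correction is necessary.

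\end{document}
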